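\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\NQ}{\mathscr{N}(Q)}
\newcommand{\DNQ}{\mathscr{DN}(Q)}
\newcommand{\RNQ}{\mathscr{RN}(Q)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sm}{\setminus}

\title{Wall's theorem for Cantor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

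\begin{document}

\begin{abstract}
Let $Q=(q_n)$ be a sequence of integers $q_n\geq 2$. A real number $x$ is $Q$-normal if each block of digits occurs in its $Q$-Cantor series as often as expected, and $Q$-distribution normal if $(q_1\cdots q_nx)$ is uniformly distributed mod $1$. Wall proved that these notions agree when $Q$ is constant. We determine when they agree for all $Q$ such that $q_1\cdots q_n$ grows at most exponentially. They do so exactly when $Q$ is deterministic and every block expected infinitely often is expected with positive lower frequency. For such $Q$, determinism is also equivalent to the Hot Spot Theorem, and to the invariance of distribution normality under rational multiplication. An example shows that the first result fails without a growth restriction. For arbitrary $Q$, we show that normality implies distribution normality exactly when $Q$ can be decoded from the digits of a random number. We also show that the set of all $Q$ for which Wall's theorem holds is $\bP^0_3$-complete, answering a question of Farhangi and Mance.
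\end{abstract}

\maketitle

\section{Introduction}

\subsection{Review of Definability and Entropy Notions}

A subset of a Polish space is $\bS^0_2$ if it is a countable union of closed sets, and $\bP^0_3$ if it is a countable intersection of $\bS^0_2$ sets. It is \emph{$\bP^0_3$-complete} if it is $\bP^0_3$ and its complement is not. The standard example is $C_3=\{p\in\N^\N\colon p(n)\to\infty\}$, and a $\bP^0_3$ set is complete as soon as $C_3$ is its preimage under a continuous map \cite{Kechris}. H.~Ki and T.~Linton \cite{KL} showed that the numbers normal in a given base form such a set.

Put $\N_k=\Z\cap[k,\infty)$, and let $\sigma$ be the left shift on $\Omega=\N_2^\Z$. An \emph{invariant measure} is a shift-invariant Borel probability measure. We write $\omega_m^n=(\omega_m,\dots,\omega_n)$, and $\omega\wedge M$ for the sequence $(\min(\omega_n,M))_n$. Shannon entropy is denoted by $H$; see \cite{Dow} for the standard facts about it. The entropy of an invariant measure $\mu$ on $\Omega$ is
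\[
h(\mu)=\sup_M\lim_n\tfrac1nH_\mu\big((\omega\wedge M)_1^n\big).
\]
Let $\cF_n$ be the $\sigma$-algebra generated by the $\omega_i$ with $i\leq n$, and let $\cI$ be the $\sigma$-algebra of invariant subsets of $\Omega$. All $\sigma$-algebras are taken modulo null sets, so $\cI\subseteq\cF_n$. If $H_\mu(\omega_1)<\infty$, then
\begin{equation}\label{eq:entropy}
h(\mu)=\lim_n\tfrac1nH_\mu(\omega_1^n)=H_\mu(\omega_1\mid\cF_0).
\end{equation}

A \emph{basic sequence} is a sequence $Q=(q_n)_{n\geq1}$ in $\N_2$. We regard it as a point of $\Omega$ by setting $q_n=2$ for $n\leq0$.

\begin{defin}
A basic sequence $Q$ is \emph{tight} if the upper density of $\{n\colon q_n>M\}$ tends to $0$ as $M\to\infty$. In this case the measures $\frac1N\sum_{j<N}\delta_{\sigma^jQ}$ form a relatively compact family. Their weak limit points are invariant, and we denote the set of them by $V(Q)$. A tight $Q$ is \emph{deterministic} if $h(\mu)=0$ for all $\mu\in V(Q)$. It is \emph{tame} if $H_\mu(\omega_1)<\infty$ for all $\mu\in V(Q)$.
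\end{defin}

If $\sup_n\frac1n\log(q_1\cdots q_n)<\infty$, then $Q$ is tame. Indeed, $Q$ is then tight, and $H_\mu(\omega_1)\leq2\int\log\omega_1\,d\mu<\infty$ for $\mu\in V(Q)$. In particular every bounded $Q$ is tame. Determinism is the property by which T.~Kamae and B.~Weiss \cite{Kamae,Weiss} characterized the subsequences that preserve normality, and by which G.~Rauzy \cite{Rauzy} characterized the translations that do so.

\subsection{Normal Numbers}

Three facts underlie much of the theory of normal numbers in base $b$. By a theorem of D.~D.~Wall \cite{Wall}, $x$ is normal if and only if $(b^nx)$ is uniformly distributed mod $1$. Wall also proved that the maps $x\mapsto rx+s$, with $r\neq0$ and $s$ rational, preserve normality. Finally, the Hot Spot Theorem of I.~I.~Piatetski-Shapiro \cite{PS} says that $x$ is normal provided $(b^nx)$ visits each interval with upper frequency at most a fixed multiple of its length. We ask which Cantor series inherit these facts.

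Given $Q$, each real $x$ has a unique expansion
\[
x=\lfloor x\rfloor+\sum_{n\geq1}\frac{x_n}{q_1\cdots q_n}
\]
with integer digits $0\leq x_n<q_n$ such that $x_n\neq q_n-1$ infinitely often. Put $T_{Q,n}(x)=q_1\cdots q_nx\bmod1$. A position $m$ \emph{admits} the block $B=(d_1,\dots,d_k)$ if $d_i<q_{m+i-1}$ for all $i$. Let $N_n^Q(B,x)$ count the occurrences of $B$ in the digits of $x$ that start in $[1,n]$. For random $x$ its expected value is
\[
Q_n(B)=\sum_{m\leq n,\ m\text{ admits }B}\frac1{q_m\cdots q_{m+k-1}}.
\]
We say $B$ has \emph{infinite expectation} if $Q_n(B)\to\infty$. The following definitions are those of \cite{AJM}.

\begin{defin}
The set $\NQ$ of \emph{$Q$-normal} numbers consists of the $x$ with $N^Q_n(B,x)/Q_n(B)\to1$ for every $B$ of infinite expectation. The set $\RNQ$ of \emph{$Q$-ratio normal} numbers consists of the $x$ for which the quotient of these expressions for two such blocks of equal length always tends to $1$. The set $\DNQ$ of \emph{$Q$-distribution normal} numbers consists of the $x$ for which $(T_{Q,n}(x))$ is uniformly distributed mod $1$.
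\end{defin}

All three sets have full measure \cite{Mance,AJM}, and $\NQ\subseteq\RNQ$. They are invariant under integer translation, so we work in $[0,1)$ when convenient. We say that $Q$ \emph{satisfies the Hot Spot Theorem} if $x\in\DNQ$ whenever there is a $C$ such that
\begin{equation}\label{eq:hot}
\limsup_n\tfrac1n\#\{j<n\colon T_{Q,j}(x)\in I\}\leq C|I|
\end{equation}
for all intervals $I\subseteq[0,1)$.

Earlier work has approached the relation between these sets from two sides. D.~Airey, S.~Jackson and B.~Mance \cite{AJM} proved that if $q_n\to\infty$ and $\sum1/q_n=\infty$, then the five non-trivial differences of the three sets are complete for the class of differences of $\bP^0_3$ sets. So for these $Q$, Wall's theorem fails as badly as it can. On the other side, Airey and Mance \cite{AM} showed that the three sets coincide for periodic $Q$.

The closest work to ours is that of S.~Farhangi and Mance \cite{FM}. They study \emph{dynamically generated} $Q$, which are in particular generic for a single measure $\mu$. They prove $\NQ=\DNQ$ when $\mu$ is ergodic, $h(\mu)=0$ and $\int\log\omega_1\,d\mu<\infty$. They also prove Hot Spot Theorems in zero entropy, consider rational multiplication, and give counterexamples concerning their hypotheses. They ask for a characterization of the $Q$ with $\NQ=\DNQ$, and of the $Q$ which admit a Hot Spot Theorem. In particular they ask whether the coanalytic set
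\[
S=\{Q\in\N_2^\N\colon\NQ=\DNQ\}
\]
is Borel.

\subsection{Statement of Results}

Let $X$ be the space of pairs $(\omega,a)\in\Omega\times\N_0^\Z$ with $a_n<\omega_n$ for all $n$. A \emph{lift} of an invariant measure $\mu$ on $\Omega$ is an invariant measure on $X$ whose first marginal is $\mu$. The \emph{uniform lift} $\mu^*$ is the one under which, given $\omega$, the digits $a_n$ are independent and uniform on $\{0,\dots,\omega_n-1\}$.

\begin{defin}
An invariant measure $\mu$ on $\Omega$ is \emph{decodable} if
\[
H_{\mu^*}\big((\omega\wedge M)_1^n\mid a_1^n\big)=o(n)\qquad\text{for every }M.
\]
A basic sequence $Q$ is \emph{regular} if $\liminf_nQ_n(B)/n>0$ for every block $B$ of infinite expectation.
\end{defin}

One may think of a channel which turns a base $q$ into a random digit below $q$. Decodability says that asymptotically no information about the bases is lost in this channel. Measures of zero entropy are clearly decodable. Our first theorem settles one half of Wall's theorem for all basic sequences.

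\begin{thm}\label{thm:incl}
For every basic sequence $Q$, we have $\NQ\subseteq\DNQ$ if and only if $Q$ is tight and every $\mu\in V(Q)$ is decodable.
\end{thm}

The main result is the next theorem. It applies to every bounded $Q$, and does not assume that any frequency in $Q$ exists.

\begin{thm}\label{thm:main}
For a tame basic sequence $Q$ the following are equivalent.
\begin{enumerate}
\item $\NQ=\DNQ$.
\item $\DNQ\subseteq\NQ$.
\item $Q$ is deterministic and regular.
\end{enumerate}
\end{thm}

The other two classical facts are governed by determinism alone.

\begin{thm}\label{thm:hot}
For a tame basic sequence $Q$ the following are equivalent.
\begin{enumerate}
\item $Q$ is deterministic.
\item $Q$ satisfies the Hot Spot Theorem.
\item $r\DNQ+s\subseteq\DNQ$ for all rationals $r\neq0$ and $s$.
\item $2x\in\DNQ$ implies $x\in\DNQ$.
\end{enumerate}
\end{thm}

Next we answer the question of Farhangi and Mance, with no restriction on $Q$.

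\begin{thm}\label{thm:borel}
The set $S$ is $\bP^0_3$-complete. In particular, it is Borel.
\end{thm}

Two examples show the limits of these results.

\begin{thm}\label{thm:ex}
There is a basic sequence $Q$ with $\NQ\subsetneq\DNQ$ of each of the following kinds.
\begin{enumerate}
\item $Q$ takes only the values $2$ and $3$, and is generic for an ergodic measure of positive entropy.
\item $Q$ is regular, consists of powers of $2$, and is generic for an ergodic measure of zero entropy.
\end{enumerate}
\end{thm}

So the two halves of Wall's theorem have different thresholds, even for bounded $Q$. Also, tameness cannot be omitted from Theorem~\ref{thm:main}, nor can integrability be omitted from the theorem of \cite{FM}.

For tame $Q$ there are now exactly three possibilities: $\NQ=\DNQ$, or $\NQ\subsetneq\DNQ$, or the two sets are incomparable. The first holds for the Thue--Morse sequence on $\{2,3\}$. The last holds whenever $Q$ is generic for a non-trivial Bernoulli measure on finitely many bases, since then $H_{\mu^*}(\omega_1^n\mid a_1^n)=nH_{\mu^*}(\omega_1\mid a_1)$ and $H_{\mu^*}(\omega_1\mid a_1)>0$.

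\begin{remark}
We will see that $\RNQ=\NQ$ for tight $Q$, and that $\NQ\not\subseteq\DNQ$ for all other $Q$. So all five theorems remain true with $\RNQ$ in place of $\NQ$.
\end{remark}

\section{Digit sequences and lifts}

A \emph{digit sequence} is a sequence $y=(y_n)_{n\geq1}$ of integers with $0\leq y_n<q_n$. Setting $y_n=0$ for $n\leq0$ makes $(Q,y)$ a point of $X$. We identify $x\in[0,1)$ with its digit sequence. On $X$ define
\[
t_n=\sum_{i\geq1}\frac{a_{n+i}}{\omega_{n+1}\cdots\omega_{n+i}}\in[0,1].
\]
Then $t_n(Q,x)=T_{Q,n}(x)$. Under $\mu^*$, each $t_n$ is uniform and independent of $\omega$.

A \emph{local function} is a bounded function on $X$ depending on finitely many of the pairs $(\omega_i,a_i)$ with $i\geq1$. A \emph{test function} is a uniform limit of local functions. For a test function $F$, let $\bar F(\omega)$ be its mean over independent uniform digits, and put
\[
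D_n(F,y)=\sum_{j<n}\big(F(\sigma^j(Q,y))-\bar F(\sigma^jQ)\big).
\]
For each $\epsilon>0$, changing the digits of $y$ on a set $A$ changes $D_n(F,y)$ by at most
\begin{equation}\label{eq:change}
\epsilon n+O_{F,\epsilon}\big(1+\#(A\cap[1,n])\big).
\end{equation}
For a countable family $\cG$ of test functions, let
\[
Z(\cG)=\{x\in[0,1)\colon D_n(F,x)=o(n)\text{ for all }F\in\cG\}.
\]
This set has full measure, by the strong law of large numbers for finitely dependent variables.

Two families are important. The family $\cB$ consists of the indicators $\one_B$ of the events $a_1^{|B|}=B$. For these, $D_n(\one_B,x)=N_n^Q(B,x)-Q_n(B)$. The family $\cE$ consists of the functions $\chi_m=\exp(2\pi\ii mt_0)$ with $m\neq0$. Weyl's criterion says that $Z(\cE)=\DNQ$.

If $z\in\DNQ$, then $z_n\neq q_n-1$ on a set of positive lower density. So a digit sequence which agrees with $z$ on a set of upper density one is the expansion of a real number. We use this without comment.

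\subsection{Limit measures}

Suppose $Q$ is tight and $x$ is given. The measures $\frac1n\sum_{j<n}\delta_{\sigma^j(Q,x)}$ form a tight family, since digits are bounded by bases. So every sequence of $n\to\infty$ has a subsequence along which they converge to a lift $\nu$ of some $\mu\in V(Q)$. We call $\nu$ a \emph{limit measure} of $x$. Along the same subsequence,
\begin{equation}\label{eq:limit}
D_n(F,x)/n\to\nu(F)-\mu^*(F)
\end{equation}
for every test function $F$.

\begin{lem}\label{lem:tight}
If $Q$ is tight, then $\NQ=\RNQ\subseteq Z(\cB)$. If $Q$ is also regular, then $\NQ=Z(\cB)$.
\end{lem}

\begin{proof}
Fix $k$, and let $0_k$ be the block of $k$ zeros. Tightness gives $\liminf Q_n(0_k)/n>0$. Let $x\in\RNQ$, let $\nu$ be a limit measure of $x$ lifting $\mu$, and put $c=\nu(\one_{0_k})/\mu^*(\one_{0_k})$.

If $|B|=k$ and $B$ has infinite expectation, ratio normality gives $\nu(\one_B)=c\mu^*(\one_B)$. If $B$ has finite expectation, then $\mu^*(\one_B)=0$. In that case $\mu$-almost no $\omega$ admits $B$, so $\nu(\one_B)=0$ as well. Summing over $B$ gives $c=1$.

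Hence $x\in Z(\cB)$ and $N^Q_n(0_k,x)/Q_n(0_k)\to1$. Together with ratio normality, this gives $x\in\NQ$. The last assertion follows from the definition of regularity.
\end{proof}

The next lemma gives two elementary obstructions. The first uses a variant of the operation $\Xi$ of \cite{AJM}.

\begin{lem}\label{lem:obs}
If $Q$ is not tight, then $\NQ\not\subseteq\DNQ$. If $Q$ is not regular, then $\DNQ\not\subseteq\NQ$.
\end{lem}

\begin{proof}
If $Q$ is not tight, a diagonal argument gives a set $E$ of positive upper density along which $q_n\to\infty$. We may assume $q_n\geq4$ on $E$. For almost every $z$, we have $z\in\NQ$ and the set $E'=\{n\in E\colon z_n\geq q_n/2\}$ has positive upper density. Obtain $x$ from such a $z$ by replacing $z_n$ with $\lceil q_n/2\rceil<q_n-1$ for $n\in E'$. Both the old and the new digits tend to infinity, so each block count changes by $O(1)$, and $x\in\NQ$. But $T_{Q,n-1}(x)\to\frac12$ along $E'$, so $x\notin\DNQ$.

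Now suppose $B$ has length $k$ and infinite expectation, and $Q_{n_i}(B)/n_i\to0$. Let $n_i'$ be least with $Q_{n_i'}(B)\geq2Q_{n_i}(B)$. Put $\Delta_i=Q_{n_i'}(B)-Q_{n_i}(B)$, so that $Q_{n_i}(B)\leq\Delta_i\leq Q_{n_i}(B)+1$. Pass to a subsequence with $n_i'=o(n_{i+1})$.

At least $2^k\Delta_i$ positions in $(n_i,n_i']$ admit $B$. Since $2^k/k\geq2$, we can choose $\lceil2\Delta_i\rceil$ of them at mutual distances at least $k$. Write $B$ at the chosen positions into some $z\in\DNQ$, and call the result $x$. Since $\Delta_i=o(n_i)$, the changes have density zero, and $x\in\DNQ$ by \eqref{eq:change}. If $x$ were normal, only $(1+o(1))\Delta_i$ occurrences of $B$ would start in $(n_i,n_i']$. So $x\notin\NQ$.
\end{proof}

\subsection{From lifts to numbers}

We first join finite pieces into a single number. Some care is needed to get normality, since a rare block is sensitive to changes of density zero.

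\begin{lem}\label{lem:splice}
Let $\cG$ be a countable family of test functions, let $N_j\to\infty$, and let $y^j$ be digit sequences with
\[
\max_{n\leq N_j}|D_n(F,y^j)|=o(N_j)\qquad(F\in\cG).
\]
Then there is an $x\in Z(\cG)$ such that, along a subsequence of $j$,
\[
D_{N_j}(F,x)-D_{N_j}(F,y^j)=o(N_j)
\]
for every test function $F$. If $Q$ is tight and $\cG=\cB$, we can take $x\in\NQ$.
\end{lem}

\begin{proof}
By \eqref{eq:change}, the displayed conclusion holds if $x$ and $y^j$ differ in only $o(N_j)$ of the first $N_j$ places.

Choose $\theta_j\to0$ so slowly that $\theta_jN_j\to\infty$ and each of the maxima in the hypothesis is $o(\theta_jN_j)$. Pass to a subsequence with $N_{j-1}=o(\theta_jN_j)$. Fix $z\in Z(\cG)\cap\DNQ$. Let $x$ agree with $y^j$ on $(\theta_jN_j,N_j]$ for each $j$, and with $z$ elsewhere. For $\theta_jN_j<n\leq\theta_{j+1}N_{j+1}$, split the sum $D_n(F,x)$ at $N_{j-1}$, $\theta_jN_j$ and $\min(n,N_j)$. For $F\in\cG$ each part is $o(n)$. This proves the first assertion.

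Now let $Q$ be tight and $\cG=\cB$, and start again from the given $y^j$. Fix $z\in\NQ\cap\DNQ$, and list the blocks of infinite expectation as $B_1,B_2,\dots$. The increments of $Q_n(B)$ are at most $1$. So after passing to a subsequence we may assume that
\[
f_i(u)=\lim_jQ_{\lfloor uN_j\rfloor}(B_i)/N_j
\]
exists for all $i$ and all $u\in[0,1]$. Each $f_i$ is continuous and nondecreasing. Let $u_i$ be its largest zero.

Only $o(N_j)$ positions $m\leq u_iN_j$ admit $B_i$. Indeed, for each $M$, at most $M^{|B_i|}Q_{\lfloor u_iN_j\rfloor}(B_i)=o(N_j)$ of them involve only bases $\leq M$. By tightness the others have small density when $M$ is large.

Fix $k$ and put $\delta=k^{-2}$. Let $U$ be the set of points of $[0,1]$ at distance at least $\delta$ from $0,u_1,\dots,u_k$. It is a finite union of intervals, of measure at least $1-3/k$. For $N=N_j$, form a set $E$ from the integers in $NU$ by deleting $[m,m+|B_i|)$ whenever $i\leq k$ and $m\leq u_iN$ admits $B_i$. This deletes $o(N)$ integers. Let $z'$ agree with $y^j$ on $E$ and with $z$ elsewhere. We claim that for large $j$,
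\begin{equation}\label{eq:stage}
|N^Q_n(B_i,z')-N^Q_n(B_i,z)|\leq2^{-k}Q_n(B_i)\qquad(i\leq k,\ n\geq1).
\end{equation}

No occurrence of $B_i$ starting at or before $(u_i+\delta/2)N$ is created or destroyed. This settles $n\leq(u_i+\delta/2)N$, and it settles all $n$ if $u_i+\delta/2\geq1$. In the remaining case $Q_n(B_i)\geq\frac12f_i(u_i+\delta/2)N$, a positive multiple of $N$. On the other hand, both $z$ and $y^j$ have the expected number of occurrences, up to $o(N)$, in every subinterval of $[1,N]$. So the left side of \eqref{eq:stage} is $o(N)$ uniformly in $n$. The claim follows.

For each $k$ choose $j=j(k)$ so large that \eqref{eq:stage} holds, $\#E\geq(1-4/k)N_{j(k)}$, and $k^{-2}N_{j(k)}>kN_{j(k-1)}$. Make all these changes to $z$ at once, and call the result $x$. The changes at different stages are far apart, so for all $k_0\geq i$ we have
\[
|N^Q_n(B_i,x)-N^Q_n(B_i,z)|\leq O_{i,k_0}(1)+2^{1-k_0}Q_n(B_i).
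\]
Thus $x\in\NQ$. Also, $x$ agrees with $y^{j(k)}$ in all but $4N_{j(k)}/k$ of the first $N_{j(k)}$ places.
\end{proof}

Call a test function $F$ \emph{balanced} for a lift $\nu$ of $\mu$ if $\nu(gF)=\mu^*(gF)$ for every bounded $\cI$-measurable function $g$. The next lemma is related to the lifting lemmas for generic points in \cite{Kamae,CDS}. Those lemmas concern a subsequence of times, and balance is what lets us control all the times in between.

\begin{lem}\label{lem:real}
Let $Q$ be tight, and let $\nu$ be a lift of some $\mu\in V(Q)$. Let $\cG$ be a countable family of test functions balanced for $\nu$, and let $F_0$ be a test function with $\nu(F_0)\neq\mu^*(F_0)$. Then there is an $x\in Z(\cG)\sm Z(\{F_0\})$. If $\cG=\cB$, we can take $x\in\NQ$.
\end{lem}

\begin{proof}
Let $\mu$ be the limit along $N_j$. Fix a countable set of local functions whose uniform closure contains $\cG\cup\{F_0\}$. For a word $w\in\N_2^\ell$, let $\kappa_w$ be the law of $a_1^\ell$ under $\nu$ given $\omega_1^\ell=w$. If $w$ has measure zero, let $\kappa_w$ be uniform.

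We define a random digit sequence $y^\ell$. Cut the positive integers into intervals of length $\ell^2$. In each interval choose a uniform residue mod $\ell$. The \emph{cells} of the interval are its subintervals of length $\ell$ which start in this residue class. Fill each cell on which $Q$ reads $w$ with a sample from $\kappa_w$, and put $0$ in all other places. All these choices are independent.

Let $F$ be one of our local functions, depending on the coordinates $1,\dots,r$, and let $\ell\geq r$. Put
\[
G_\ell(\omega)=\frac1\ell\sum_{s=0}^{\ell-r}\E_\nu\big[F\mid\omega_{1-s}^{\ell-s}\big],
\]
using the versions of the conditional expectations given by $\kappa$. This is a bounded continuous function of $\omega$. By martingale convergence, $G_\ell\to\E_\nu[F\mid\omega]$ in $L^1(\mu)$.

Suppose $i+1$ is at distance at least $\ell$ from both ends of its interval. Then its position within its cell is uniform, so
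\[
\E\,F(\sigma^i(Q,y^\ell))=G_\ell(\sigma^iQ)+O_F(1/\ell).
\]
Put $v_\ell=G_\ell-\bar F$. By the strong law of large numbers we can fix $y^\ell$ so that, for all our local functions with $r\leq\ell$,
\[
D_n(F,y^\ell)=\sum_{i<n}v_\ell(\sigma^iQ)+O_F(n/\ell)+o(n).
\]

Write $A_Rv=\frac1R\sum_{i<R}v\circ\sigma^i$. For $n\leq N_j$, the absolute value of the sum above is at most
\[
\sum_{i<N_j}|A_Rv_\ell(\sigma^iQ)|+O_F(R).
\]
Divide by $N_j$, and let $j\to\infty$, then $R\to\infty$, then $\ell\to\infty$. With $v=\E_\nu[F\mid\omega]-\bar F$, the ergodic theorem gives
\[
\limsup_\ell\limsup_j\frac1{N_j}\max_{n\leq N_j}|D_n(F,y^\ell)|\leq\big\|\E_\mu[v\mid\cI]\big\|_{L^1(\mu)}.
\]
Taking $n=N_j$ in the formula for $D_n$ also gives
\[
\lim_\ell\limsup_j\big|D_{N_j}(F,y^\ell)/N_j-(\nu(F)-\mu^*(F))\big|=0.
\]

Both statements pass to uniform limits of our local functions. For balanced $F$, the right side of the first is zero. Choosing $j=j(\ell)$ to grow quickly, we get digit sequences which satisfy the hypothesis of Lemma~\ref{lem:splice}, with $D_{N_{j(\ell)}}(F_0,y^\ell)/N_{j(\ell)}$ tending to a non-zero limit. That lemma completes the proof.
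\end{proof}

\section{Proof of Theorem~\ref{thm:incl}}

For a lift $\nu$ of $\mu$, define
\[
K_n(\nu)=\E_\nu\log\big(\nu(a_1^n\mid\omega_1^n)\,\omega_1\cdots\omega_n\big)\in[0,\infty].
\]
This is the Kullback--Leibler divergence of $\nu$ from $\mu^*$ on the coordinates $1,\dots,n$.

The divergence from a product measure is at least the sum of the divergences of the marginals. By convexity, conditioning on more bases can only increase each of these. Hence $K_{n+m}\geq K_n+K_m$, and
\begin{equation}\label{eq:super}
K_r(\nu)\leq r\limsup_nK_n(\nu)/n\qquad(r\geq1).
\end{equation}

\subsection{Decodable measures}

\begin{prop}\label{prop:dec}
Let $\mu$ be decodable, and let $\nu$ be a lift of $\mu$ under which $a$ has the same law as under $\mu^*$. Then $\nu=\mu^*$.
\end{prop}

\begin{proof}
The entropies involved may be infinite, so we begin by rounding the large bases. Fix $M\geq2$. Let $\Lambda=\{\lambda_1<\lambda_2<\cdots\}$, where $\lambda_1=2$ and $\lambda_{i+1}=\lceil(1+1/M)\lambda_i\rceil$. Let $\omega'_n$ be the least element of $\Lambda$ which is at least $\omega_n$. Then $\omega_n\leq\omega_n'\leq(1+1/M)\omega_n$, and $\omega_n'=\omega_n$ if $\omega_n\leq M$. The law $\nu'$ of $(\omega',a)$ under $\nu$ is a lift of the law $\mu'$ of $\omega'$. Write
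\[
W=(\omega_1',\dots,\omega_n'),\qquad A=a_1^n,\qquad P(W)=\omega_1'\cdots\omega_n'.
\]

We first show that
\begin{equation}\label{eq:small}
H_{\mu^*}(W\mid A)=o(n).
\end{equation}
Given $a_1$, the value of $\omega_1'$ is determined by the number of elements of $\Lambda$ in $(a_1,\omega_1']$. This number is $O_M(1+\log(\omega_1/(a_1+1)))$. It has finite mean, because $\frac1q\log(q^q/q!)\leq1$ for every $q$, and so it has finite entropy. Thus $H_{\mu^*}(\omega_1'\mid a_1)<\infty$. It follows that $H_{\mu^*}(\omega_1'\mid a_1,\omega_1\wedge M')\to0$ as $M'\to\infty$. Now \eqref{eq:small} follows from decodability and the inequality
\[
H_{\mu^*}(W\mid A)\leq H_{\mu^*}\big((\omega\wedge M')_1^n\mid A\big)+nH_{\mu^*}(\omega_1'\mid a_1,\omega_1\wedge M').
\]

Let $p$ be the common law of $A$ under $\nu$ and $\mu^*$. Put
\[
G=\log p(A)-\log\frac{\mu'(W)}{P(W)}.
\]
For $\rho=\nu$ and for $\rho=\mu^*$, Bayes' rule gives
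\[
G=\log\big(\rho(A\mid W)P(W)\big)-\log\rho(W\mid A)\qquad\rho\text{-a.s.}
\]
The first term is a log-likelihood ratio, so its negative part is $\rho$-integrable. The second term, taken with its sign, is nonnegative. For $\rho=\nu$ the first term has mean $K_n(\nu')$. For $\rho=\mu^*$ it is at most $n\log(1+1/M)$. Therefore
\[
K_n(\nu')\leq\E_\nu G,\qquad \E_{\mu^*}G\leq n/M+H_{\mu^*}(W\mid A).
\]

The two expectations of $G$ are equal, by a truncation argument familiar from optimal transport. Write $G=u(A)-v(W)$, and define $G_k$ by truncating each of $u$ and $v$ to $[-k,k]$. Then $\E_\nu G_k=\E_{\mu^*}G_k$, since the marginals agree. The positive and negative parts of $G_k$ increase to those of $G$, and the negative part of $G$ is integrable for both measures. So monotone convergence applies.

By \eqref{eq:super} and \eqref{eq:small}, we now have $K_r(\nu')\leq r/M$ for all $r$. By Pinsker's inequality, $\nu'$ and $(\mu')^*$ differ by at most $\sqrt{r/M}$ on any cylinder of length $r$. On cylinders whose bases are all at most $M$, these measures agree with $\nu$ and $\mu^*$ respectively. Letting $M\to\infty$ gives $\nu=\mu^*$.
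\end{proof}

\subsection{Measures which are not decodable}

The digits $0$ and $1$ are allowed in every base. We use this to make the choice between them depend on information about the bases which the digits do not reveal. Using martingale differences to couple a process with fair coin tosses is an old idea in the theory of disjointness \cite{Fur}.

\begin{prop}\label{prop:nondec}
If $\mu$ is not decodable, it has a lift $\nu$ for which every $\one_B$ is balanced and $\nu(t_0)>\frac12$.
\end{prop}

\begin{proof}
Put $c_n=\max(a_n,1)$, and work with the law of $(\omega,c)$ under $\mu^*$. Given signs $\xi_n=\pm1$, define digits by $a_n=(1+\xi_n)/2$ if $c_n=1$, and $a_n=c_n$ otherwise. If the signs are fair, independent, and independent of $(\omega,c)$, this recovers $\mu^*$.

Let $\cC$ be the $\sigma$-algebra generated by $c$ and $\cI$. Let $\cA^M_n$ be generated by $\cC$ and the variables $\omega_i\wedge M$ with $i\leq n$. Put
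\[
\cA^M_{-\infty}=\bigcap_n\cA^M_n,\qquad\cA^M_\infty=\bigvee_n\cA^M_n,\qquad\Pi=\bigvee_M\cA^M_{-\infty}.
\]
The $\sigma$-algebra $\Pi$ is shift-invariant. We recall why it has zero entropy relative to $\cC$. Let $J=\omega\wedge M$, and let $J'$ be a finite-valued stationary process measurable with respect to $\cA^M_{-\infty}$. Pinsker's formula for relative entropy gives
\[
h(J\mid\cC)=h(J,J'\mid\cC)=h(J'\mid\cC)+H(J_0\mid J_{-\infty}^{-1},J',\cC)=h(J'\mid\cC)+h(J\mid\cC).
\]
So $h(J'\mid\cC)=0$. This passes to the increasing join $\Pi$ by approximation. Conditioning on invariant sets does not change entropy, so $\Pi$ also has zero entropy relative to $c$.

Define
\[
R=\sum_{i\geq0}\frac1{\omega_{-i}\cdots\omega_0}\in(0,1],\qquad\Gamma=\one_{\{c_0=1\}}R.
\]
We claim that $\Gamma$ is not $\Pi$-measurable. Suppose it is, and let $\theta$ be the map which resets $c_0$ to $1$. Given $\omega$ and the other $c_n$, the event $c_0=1$ has probability $2/\omega_0>0$. So $\theta^{-1}$ takes null sets to null sets. It maps each $\cA^M_n$ into itself, and hence maps $\Pi$ into itself. Thus $R=\Gamma\circ\theta$ is $\Pi$-measurable. Since
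\[
\omega_0=(1+R\circ\sigma^{-1})/R,
\]
the whole sequence $\omega$ is $\Pi$-measurable. Therefore
\[
H\big((\omega\wedge M)_1^n\mid a_1^n\big)\leq H\big((\omega\wedge M)_1^n\mid c_1^n\big)=o(n)
\]
for every $M$. This says that $\mu$ is decodable, and the contradiction proves the claim.

It follows that for some $M$ and $n$ the function
\[
\phi=\E[\Gamma\mid\cA^M_n]-\E[\Gamma\mid\cA^M_{n-1}]
\]
is not zero. For otherwise $\E[\Gamma\mid\cA^M_\infty]=\E[\Gamma\mid\cA^M_{-\infty}]$ for every $M$, and letting $M\to\infty$ would contradict the claim. We have $|\phi|\leq1$ and $\E[\phi\Gamma]=\E[\phi^2]>0$. The function $\phi_k=\phi\circ\sigma^k$ is $\cA^M_{n+k}$-measurable, and it has mean zero given $\cA^M_{n+k-1}$.

Now let the signs $\xi_k$ be conditionally independent given $(\omega,c)$, with means $\phi_k$. Let $\nu$ be the resulting lift. For $k_1<\dots<k_s$ we have
\[
\E[\xi_{k_1}\cdots\xi_{k_s}\mid\cC]=\E[\phi_{k_1}\cdots\phi_{k_s}\mid\cC]=0.
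\]
So given $\cC$ the signs are still fair and independent. Hence every $\one_B$ is balanced. Finally, by stationarity,
\[
\nu(t_0)-\frac12=\frac12\sum_{k\geq1}\E\left[\frac{\phi_k\one_{\{c_k=1\}}}{\omega_1\cdots\omega_k}\right]=\frac12\E[\phi\Gamma]>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incl}]
By Lemma~\ref{lem:obs} we may assume that $Q$ is tight.

Suppose every $\mu\in V(Q)$ is decodable, and let $x\in\NQ$. By Lemma~\ref{lem:tight} and \eqref{eq:limit}, each limit measure of $x$ has the same digit law as the corresponding uniform lift. By Proposition~\ref{prop:dec} it is the uniform lift. So \eqref{eq:limit} gives $x\in Z(\cE)=\DNQ$.

Suppose some $\mu\in V(Q)$ is not decodable. Apply Proposition~\ref{prop:nondec}, and then Lemma~\ref{lem:real} with $\cG=\cB$ and $F_0=t_0$. We get $x\in\NQ$ such that the averages of $T_{Q,n}(x)$ do not converge to $\frac12$. So $x\notin\DNQ$.
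\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:hot}}

\subsection{Zero entropy}

The next proposition gives the positive directions of both theorems. It extends the zero entropy results of \cite{FM} to the measures we need.

\begin{prop}\label{prop:zero}
Suppose $H_\mu(\omega_1^n)=o(n)$. Let $\nu$ be a lift of $\mu$ under which $t_0$ has a bounded density. Then $\nu=\mu^*$.
\end{prop}

\begin{proof}
Let $C$ bound the density. Fixing $\omega_1^n$ and $a_1^n$ confines $t_0$ to an interval of length $1/(\omega_1\cdots\omega_n)$. Hence
\[
\nu(a_1^n\mid\omega_1^n)\,\omega_1\cdots\omega_n\leq C/\mu(\omega_1^n).
\]
This gives $K_n(\nu)\leq\log C+H_\mu(\omega_1^n)=o(n)$. By \eqref{eq:super}, $K_r(\nu)=0$ for all $r$.
\end{proof}

\subsection{Positive entropy}

The function $\sin2\pi t$ has mean zero on every fibre of $t\mapsto qt\bmod1$, for all $q\geq2$ at once. So if the next base is not determined by the earlier ones, we can correlate it with $\sin2\pi t_n$ while keeping $t_{n+1}$ uniform. The following Riesz product makes this precise.

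\begin{lem}\label{lem:riesz}
Let $\mu$ be invariant. Let $\phi$ be a real $\cF_1$-measurable function with $|\phi|\leq1$ and $\E_\mu[\phi\mid\cF_0]=0$. Let $k,L$ be positive integers with $2^L>k$, and put $\rho=1+\phi\sin(2\pi kt_0)$. Then $\mu$ has a lift $\nu$ such that
\begin{equation}\label{eq:riesz}
\nu(gF)=\frac1L\sum_{i=0}^{L-1}\mu^*\big(g\cdot(F\circ\sigma^i)\cdot\rho\big)
\end{equation}
whenever $g$ is bounded and $\cI$-measurable, and $F$ is $\one_{(0)}$ or one of the $\chi_m$.
\end{lem}

\begin{proof}
Define a positive measure on $X$ by
\[
d\lambda_J=\prod_{s=0}^{J-1}(\rho\circ\sigma^{sL})\,d\mu^*.
\]
Under $\mu^*$, $t_0$ is uniform and independent of $\omega$, and $t_n=\omega_1\cdots\omega_nt_0\bmod1$ almost surely for $n\geq1$. This gives two rules for deleting the factor $\rho\circ\sigma^{sL}$ from an integral.

(i) It can be deleted if the rest of the integrand is a function of $\omega$ and $t_{(s+1)L}$. Indeed, $t_{(s+1)L}=Pt_{sL}\bmod1$ for an integer $P\geq2^L>k$ depending only on $\omega$. So $\sin(2\pi kt_{sL})$ has mean zero given $\omega$ and $t_{(s+1)L}$.

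(ii) It can be deleted if the rest of the integrand is a function of $\omega_{-\infty}^{sL}$ and $t_0$. Indeed, these variables determine $t_{sL}$, and $\phi\circ\sigma^{sL}$ has mean zero given them.

Applying (i) for $s=0,1,\dots$ shows that $\lambda_J$ is a probability measure with first marginal $\mu$.

Let $j=sL+i$ with $0\leq s<J$ and $0\leq i<L$. Then $g\cdot(F\circ\sigma^j)$ is almost surely a function of $\omega_{-\infty}^{(s+1)L}$ and $t_{sL}$. In its integral against $\lambda_J$, delete the factors with index above $s$ by (ii), starting with the last. Then delete those with index below $s$ by (i), starting with the first. By stationarity, what remains is $\mu^*(g\cdot(F\circ\sigma^i)\cdot\rho)$.

So \eqref{eq:riesz} holds for each of the measures $\frac1{JL}\sum_{j<JL}\sigma^j\lambda_J$. They all have first marginal $\mu$, so they have a weak limit point $\nu$ as $J\to\infty$, and $\nu$ is a lift of $\mu$. Formula \eqref{eq:riesz} passes to the limit, since $g$ can be approximated in $L^1(\mu)$ by bounded continuous functions.
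\end{proof}

\begin{prop}\label{prop:pos}
Suppose $\omega_1$ is not $\cF_0$-measurable under $\mu$.
\begin{enumerate}
\item There is a lift $\nu$ for which every $\chi_m$ with $m\neq0$ is balanced, and $\nu(\one_{(0)})>\mu^*(\one_{(0)})$.
\item There is a lift $\nu$ for which every $\chi_m$ with $|m|\geq2$ is balanced, and $\nu(\chi_1)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), put
\[
\Psi(q)=\int_0^{1/q}\sin2\pi t\,dt=\frac{1-\cos(2\pi/q)}{2\pi}.
\]
This function is injective on $\N_2$ and takes values in $[0,1]$. So
\[
\phi=\Psi(\omega_1)-\E_\mu[\Psi(\omega_1)\mid\cF_0]
\]
is not zero. Apply Lemma~\ref{lem:riesz} with $k=L=1$. For $\cI$-measurable $g$ we have $\E_\mu[g\phi]=0$, and so $\nu(g\chi_m)=0=\mu^*(g\chi_m)$. Since $a_1=0$ means $t_0<1/\omega_1$ almost surely under $\mu^*$, we also get
\[
\nu(\one_{(0)})-\mu^*(\one_{(0)})=\E_\mu[\phi\Psi(\omega_1)]=\E_\mu[\phi^2]>0.
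\]

For (2), let $b$ be least such that the event $\{\omega_1=b\}$ is not in $\cF_0$. Put
\[
\phi=\one_{\{\omega_1=b\}}-\mu(\omega_1=b\mid\cF_0).
\]
The event $\{\omega_1<b\}$ lies in $\cF_0$, so $\phi$ vanishes on it. Apply Lemma~\ref{lem:riesz} with $k=b$ and any $L$ such that $2^L>b$. Note that $L\geq2$. With $P_i=\omega_1\cdots\omega_i$ and $m\neq0$, we get
\[
\nu(g\chi_m)=\frac1L\sum_{i=0}^{L-1}\E_\mu\left[g\phi\int_0^1e^{2\pi\ii mP_it}\sin(2\pi bt)\,dt\right].
\]
The term $i=0$ vanishes, because $\E_\mu[g\phi]=0$. For $i\geq1$ the inner integral vanishes unless $|m|P_i=b$. Where $\phi\neq0$ we have $\omega_1\geq b$, so this requires $i=1$, $|m|=1$ and $\omega_1=b$. Hence $\chi_m$ is balanced for $|m|\geq2$, while
\[
\nu(\chi_1)=\frac{\ii}{2L}\E_\mu[\phi\one_{\{\omega_1=b\}}]=\frac{\ii}{2L}\E_\mu[\phi^2]\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2).

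Assume (2). Then $Q$ is regular by Lemma~\ref{lem:obs}. Suppose some $\mu\in V(Q)$ has positive entropy. By \eqref{eq:entropy}, $\omega_1$ is not $\cF_0$-measurable. Proposition~\ref{prop:pos}(1) and Lemma~\ref{lem:real} then give an $x\in Z(\cE)\sm Z(\cB)$. By Lemma~\ref{lem:tight} we have $x\in\DNQ\sm\NQ$, a contradiction. So (3) holds.

Assume (3). Then $\NQ\subseteq\DNQ$ by Theorem~\ref{thm:incl}. If $x\in\DNQ$, then $t_0$ is uniform under each limit measure of $x$. By \eqref{eq:entropy} and Proposition~\ref{prop:zero}, each limit measure is a uniform lift. So $x\in Z(\cB)$, which equals $\NQ$ by Lemma~\ref{lem:tight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hot}]
Assume (1), and let $x$ satisfy \eqref{eq:hot}. Under each limit measure of $x$, the density of $t_0$ is at most $C$. By Proposition~\ref{prop:zero} each limit measure is a uniform lift, so $x\in\DNQ$. This proves (2).

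Assume (2). Let $x\in\DNQ$ and $x'=(ux+u')/v$, where $u\neq0$, $u'$ and $v\geq1$ are integers. Then $vx'\in\DNQ$ by Weyl's criterion. If $T_{Q,j}(x')\in I$, then $T_{Q,j}(vx')$ lies in the arc $vI\bmod1$. So $x'$ satisfies \eqref{eq:hot} with $C=v$, and (3) follows. Clearly (3) implies (4).

If (1) fails, then \eqref{eq:entropy}, Proposition~\ref{prop:pos}(2) and Lemma~\ref{lem:real} give an $x\notin\DNQ$ with $D_n(\chi_m,x)=o(n)$ for all $|m|\geq2$. Then $2x\in\DNQ$, so (4) fails.
\end{proof}

\section{Proofs of Theorems~\ref{thm:borel} and \ref{thm:ex}}

\subsection{Completeness of $S$}

Lemma~\ref{lem:splice} lets us replace the quantifier over real numbers by a condition at finite scales.

\begin{lem}\label{lem:finite}
Let $\cG=\{G_1,G_2,\dots\}$ and $\cG'$ be countable families of test functions. Then $Z(\cG)\subseteq Z(\cG')$ if and only if the following holds. For every $F\in\cG'$ and $i\geq1$, there is a $k$ such that, for all $N\geq k$ and all digit sequences $y$,
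\begin{equation}\label{eq:finite}
\max_{s\leq k}\max_{n\leq N}|D_n(G_s,y)|<N/k\quad\Longrightarrow\quad|D_N(F,y)|\leq N/i.
\end{equation}
The set of $Q$ with this property is $\bP^0_3$.
\end{lem}

\begin{proof}
If $x\in Z(\cG)$, then for each $k$ the left side of \eqref{eq:finite} holds for $x$ and all large $N$. So the condition implies $x\in Z(\cG')$. If the condition fails for some $F$ and $i$, it provides $N_k\geq k$ and $y^k$ violating \eqref{eq:finite}, for every $k$. Lemma~\ref{lem:splice} then gives an $x\in Z(\cG)$ with $\limsup|D_n(F,x)|/n\geq1/i$.

Fix $F,i,k,N$, and suppose $y$ violates \eqref{eq:finite} for $Q$. Let $Q'$ agree with $Q$ on a long initial segment, and let $y'$ agree with $y$ on that segment and be zero afterwards. The violation consists of finitely many strict inequalities, and test functions are uniform limits of local functions. So $y'$ violates \eqref{eq:finite} for $Q'$ if the segment is long enough. Thus the set of $Q$ for which \eqref{eq:finite} holds for all $y$ is closed. The remaining quantifiers have the form $\forall\exists\forall$.
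\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
By Lemmas~\ref{lem:tight} and \ref{lem:obs}, $Q\in S$ if and only if $Q$ is tight, $Q$ is regular, and $Z(\cB)=Z(\cE)$. The last condition is $\bP^0_3$ by Lemma~\ref{lem:finite}. Tightness is $\bP^0_3$, since it says
\[
\forall i\ \exists M\ \forall N\geq M\quad\#\{n\leq N\colon q_n>M\}\leq N/i.
\]
Regularity is $\bP^0_3$, since it says that for each $B$ there is a $k$ such that either $Q_n(B)\leq k$ for all $n$, or $Q_n(B)\geq n/k$ for all $n\geq k$. Hence $S$ is $\bP^0_3$.

For completeness, fix a sequence $\zeta\in\{2,3\}^\N$ generic for the fair coin measure $\beta$. Given $p\in\N^\N$, define $Q^p$ by
\[
q_i=\begin{cases}\zeta_i&\text{if }2^n<i\leq2^n+2^n/(p(n)+1)\text{ for some }n,\\3&\text{otherwise.}\end{cases}
\]
The map $p\mapsto Q^p$ is continuous, and each $Q^p$ is tame.

If $p(n)\to\infty$, then $q_i=3$ off a set of density zero, so $Q^p$ is deterministic. It is also regular: blocks with entries at most $2$ have expected frequency $3^{-|B|}$, and no position admits any other block.

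If $p(n)=c$ for infinitely many $n$, then some $\mu\in V(Q^p)$ satisfies $\mu\geq\beta/(c+2)$. Since entropy is affine, $h(\mu)>0$. By Theorem~\ref{thm:main}, $Q^p\in S$ if and only if $p\in C_3$.
\end{proof}

\subsection{Two examples}

The first example is a stationary error-correcting code. Sources which can be decoded with zero error after a noisy channel were constructed in \cite{GOD}; see also \cite{Kieffer}. For our channel a direct construction is short.

\begin{proof}[Proof of Theorem~\ref{thm:ex}(1)]
Say that $W\subseteq\{2,3\}^L$ has \emph{error at most $\epsilon$} if some rule recovers each $w\in W$, with probability at least $1-\epsilon$, from independent uniform digits in the bases $w$. Let $\eta$ be the binary entropy function. Choose $\epsilon_k\in(0,1/8)$ so that the numbers $\delta_k=4\epsilon_k+\eta(4\epsilon_k)/\log2$ have sum less than $1$.

We construct sets $W_k\subseteq\{2,3\}^{L_k}$ with $\#W_k\geq2$ and error at most $\epsilon_k$. Let $W_1$ consist of the two constant words. Its error is at most $(2/3)^{L_1}$, which is at most $\epsilon_1$ for large $L_1$.

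Given $W_k$, take $n\geq2$ large and put $L_{k+1}=nL_k$. Let $W_{k+1}\subseteq W_k^n$ be a maximal set whose members differ pairwise in more than $4\epsilon_kn$ of their $n$ entries. If $n$ is large enough, decoding each entry separately makes at most $2\epsilon_kn$ mistakes with probability at least $1-\epsilon_{k+1}$. In that case the nearest member of $W_{k+1}$ is the correct one. By maximality,
\[
\log\#W_{k+1}\geq n\big((1-4\epsilon_k)\log\#W_k-\eta(4\epsilon_k)\big)\geq n(1-\delta_k)\log\#W_k.
\]
So $\inf_kL_k^{-1}\log\#W_k>0$.

Let $Y_k$ be the subshift of all concatenations of words of $W_k$. The $Y_k$ decrease, and their entropies are bounded away from zero. By upper semicontinuity of entropy, $\bigcap_kY_k$ carries an ergodic measure $\mu$ with $h(\mu)>0$.

For each $k$, the phase of the decomposition into words of $W_k$ has entropy at most $\log L_k$. Applying Fano's inequality to each word gives
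\[
\limsup_n\tfrac1nH_{\mu^*}(\omega_1^n\mid a_1^n)\leq(L_k^{-1}+\epsilon_k)\log2.
\]
The right side tends to zero, so $\mu$ is decodable. If $Q$ is generic for $\mu$, then $\NQ\subsetneq\DNQ$ by Theorems~\ref{thm:incl} and \ref{thm:main}.
\end{proof}

The second example uses the following theorem of P.~Arnoux, D.~Ornstein and B.~Weiss \cite{AOW}. Let $T$ be an ergodic automorphism and $T'$ an aperiodic automorphism of nonatomic standard probability spaces. Then there is a measurable function $r$ with values in $\N_1$ such that $U(y)=T^{r(y)}y$ is an automorphism isomorphic to $T'$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}(2)]
Take for $T$ the fair coin shift on $\{0,1\}^\Z$, and for $T'$ an irrational rotation. The function $\tau(y)=\sum_{i\geq1}y_i2^{-i}$ is uniformly distributed, and $\tau(Uy)=2^{r(y)}\tau(y)\bmod1$ almost surely. Put
\[
\omega_n=2^{r(U^{n-1}y)},\qquad a_n=\lfloor\omega_n\tau(U^{n-1}y)\rfloor.
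\]
The law $\nu$ of $(\omega,a)$ is a lift of the law $\mu$ of $\omega$. Both are factors of the rotation, so they are ergodic and have zero entropy. Under $\mu^*$ the parities of the digits are fair and independent, because every base is even. Hence $\nu(\one_B)\neq\mu^*(\one_B)$ for some block $B$.

Take a typical $y$, and let $Q=(\omega_n)_{n\geq1}$ and $x=\tau(y)$. By the ergodic theorem, $(Q,x)$ is generic for $\nu$, and $T_{Q,n}(x)=\tau(U^ny)$ is uniformly distributed. So $x\in\DNQ\sm Z(\cB)$, and $x\notin\NQ$ by Lemma~\ref{lem:tight}. Every word which occurs in $Q$ has positive measure, and hence positive frequency, so $Q$ is regular. Finally, $\NQ\subseteq\DNQ$ by Theorem~\ref{thm:incl}.
\end{proof}

\subsection{Further Discussion}

Tameness entered our proofs only through \eqref{eq:entropy}. For an arbitrary $Q\in S$, the same arguments show that $Q$ is tight and regular. They also show that each $\mu\in V(Q)$ is decodable, and that $\omega_1$ is $\cF_0$-measurable under it. By Theorem~\ref{thm:ex}(2), these conditions are not sufficient, even when $h(\mu)=0$. In that example the values of the large bases carry enough information to conceal a bias in the digits, although they contribute no entropy.

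Lemma~\ref{lem:finite}, together with tightness and regularity, gives a necessary and sufficient condition for membership in $S$ which is valid for every $Q$. We have not found a reformulation of it in terms of entropy when $Q$ is not tame. In particular, we do not know whether a sequence in $S$ which is not tame must be deterministic.

\end{document}
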